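\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{definition}
\newtheorem{nn}{}[section]
\newcommand{\bE}{\mathbf E}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\tR}{\widetilde R}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Eisenstein series through degeneration, on and beyond the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Garbin, Jorgenson and Munn determined the limits of parabolic and hyperbolic Eisenstein series on a degenerating family of finite volume hyperbolic Riemann surfaces when $\re(s)>1$. We prove asymptotic formulas, with error terms, for the meromorphic continuations of these series on both sides of the critical line and on the line itself. For $\re(s)>1/2$ we obtain the optimal rate of convergence. For $\re(s)\le 1/2$ we show that the original limit formulas are false outside a discrete set, although on the critical line they hold in the sense of distributions. Any number of geodesics may be pinched, at unrelated rates.
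\end{abstract}

\section{Introduction}

\begin{nn}
\textbf{The limit formulas and the critical line.}
Let $M_\ell$ be a degenerating family of finite volume hyperbolic Riemann surfaces with limit $M_0$, and write $s=\sigma+it$. The Main Theorem of Garbin, Jorgenson and Munn \cite{GJM} asserts that, for $\sigma>1$,
\begin{equation}\label{gjm}
\begin{array}{rrcl}
{\rm (i)}&E_{{\rm hyp};M_\ell,\gamma}(s,z)&\longrightarrow&E_{{\rm hyp};M_0,\gamma}(s,z),\\[1mm]
{\rm (ii)}&E_{{\rm par};M_\ell,P}(s,z)&\longrightarrow&E_{{\rm par};M_0,P}(s,z),\\[1mm]
{\rm (iii)}&\ell_\gamma^{-s}E_{{\rm hyp};M_\ell,\gamma}(s,z)&\longrightarrow&E_{{\rm par};M_0,P_1}(s,z)+E_{{\rm par};M_0,P_2}(s,z).
\end{array}
\end{equation}
In (i), $\gamma$ converges to a closed geodesic of $M_0$. In (ii), $P$ is a cusp of $M_\ell$. In (iii), $\gamma$ has length $\ell_\gamma\to0$ and produces the cusps $P_1,P_2$. In each case we denote the left side by $u_\ell(s,z)$ and the right side by $u_0(s,z)$.

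The motivation in \cite{GJM} was to explain how Eisenstein series enter the spectral expansion on $M_0$. That expansion uses the line $\sigma=1/2$, which is far from the region of convergence. For compact $M_\ell$, the non-real poles of the hyperbolic series lie on this line and on its translates $\sigma=1/2-2n$; see \cite{JKP}. One is therefore led to ask what replaces (\ref{gjm}) for general $s\in\mathbb C$, and how large the error is.
\end{nn}

\begin{nn}
\textbf{Eisenstein series on degenerating surfaces.}
Hyperbolic Eisenstein series go back to Kudla and Millson \cite{KM}, and their degeneration was studied independently of \cite{GJM} by Falliero \cite{Fa1}. Limits of eigenfunctions were studied by Wolpert \cite{Wo} and Ji \cite{Ji}. For real $s>1$, Obitsu \cite{Ob} showed that on the far side of a separating pinching geodesic the parabolic series lies between multiples of $\ell^{2s}$ and $\ell^{2s-2}$.

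The work closest to ours is that of Schulze and Falliero. Schulze \cite{Sc} proved convergence of the resolvent, and of the series in (ii), for $\sigma>1/2$. He also constructed approximate Eisenstein functions, discontinuous along the pinching geodesics, which converge after a matrix normalization for $\sigma\ne1/2$. The limit (iii) is likewise known for $\sigma>1/2$; see \cite{Fa1} and the introduction of \cite{Fa2}. In \cite{Fa2}, Falliero considers one non-separating geodesic and the strip $0<\sigma<1/2$, where she obtains $\ell^{-s}E_{\rm hyp}=O(\ell^{1-2\sigma})$. For compact surfaces she derives this from an approximate functional equation, which also gives the corresponding case of part (d) of the Corollary below. See also Remark \ref{falliero}.

We know of no earlier asymptotic formula for the series in (\ref{gjm}) on the critical line or for the hyperbolic series in the region $\sigma<0$, and of no sharp rate of convergence even for $\sigma>1$.
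\end{nn}

\begin{nn}
\textbf{The main results.}
Let $\gamma_1,\dots,\gamma_p$ be the pinching geodesics, $\ell_1,\dots,\ell_p$ their lengths, and $|\ell|=\max\ell_j$. Let $X_Y$ be $M_0$ with every cusp truncated at height $Y$. We measure the distance from $M_\ell$ to $M_0$ by
$$
\eps=|\ell|^2+\|g_\ell-g_0\|_{C^2(X_1)},
$$
where $g_\ell$ is the hyperbolic metric. If the remaining Fenchel--Nielsen coordinates are held fixed, then $\eps=O(|\ell|^2)$; see section \ref{families}.

Let $\bE(s,z)$ be the row vector of the Eisenstein series of the $2p$ new cusps of $M_0$, and let $\Phi(s)$ be the corresponding $2p\times2p$ block of the scattering matrix. Let $T_\ell(s)$ be the block diagonal matrix whose block for the two cusps produced by $\gamma_j$ is
\begin{equation}\label{T}
\Bigl(\frac{\ell_j}{2}\Bigr)^{2s-1}\,\frac{\Gamma(s)^2\,\Gamma(\frac12-s)}{\pi\,\Gamma(s-\frac12)}
\begin{pmatrix}1&\cos\pi s\\ \cos\pi s&1\end{pmatrix}.
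\end{equation}
Put
$$
W_\ell(s)=(I-T_\ell(s)\Phi(s))^{-1}T_\ell(s)\quad\text{if }\sigma<2,\qquad W_\ell(s)=0\quad\text{if }\sigma\ge2 .
$$
With $R_0(s)$ the continued resolvent of $M_0$, define
\begin{equation}\label{model}
\tR_\ell(s)f=R_0(s)f+\frac1{2s-1}\,\bE(s,\cdot)\,W_\ell(s)\int_{M_0}\bE(s,\cdot)^{\top}f\,d\mu .
\end{equation}
Finally, let $\Sigma=\{\frac32\}\cup\{-\frac12,-\frac32,-\frac52,\dots\}$ and, with $(a)_n$ the rising factorial,
$$
s_n=s+2n,\qquad b_n(s)=\frac{(-1)^n\,(s/2)_n^2}{n!\,(s+n-\frac12)_n},\qquad
B(s)=\frac{2\sqrt\pi\,\Gamma(s+\frac12)}{\Gamma(s/2)^2}.
$$

\medskip\noindent
\textbf{Main Theorem.} {\it Let $K\subset\mathbb C\setminus\Sigma$ be compact, let $N\ge1$ be an integer with $\sigma+2N\ge6$ on $K$, and let $Y$ be sufficiently large. Put
$$
\kappa=1+\max_{0\le n<N}\|\tR_\ell(s_n)\|_{L^2(X_{Y+1})\to L^2(X_{Y+1})}.
$$
There is $\delta>0$ such that the following hold uniformly for $z\in X_Y$ and for all $\ell$ and $s\in K$ with $\eps\kappa\le\delta$.
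\begin{itemize}
\item[i)] Let $\gamma$ converge to a closed geodesic of $M_0$, and let $c(s)=\frac{2B(s)}{2s-1}\int_\gamma\bE(s,\cdot)^\top$, the integral being taken with respect to arc length. Then
$$
E_{{\rm hyp};M_\ell,\gamma}(s,z)=E_{{\rm hyp};M_0,\gamma}(s,z)+\sum_{n=0}^{N-1}b_n(s)\,\bE(s_n,z)W_\ell(s_n)c(s_n)+O(\eps\kappa^2).
$$
\item[ii)] Let $P$ be a cusp of $M_\ell$, and let $c(s)$ be the vector of coefficients of $y^{1-s}$ in $E_{{\rm par};M_0,P}$ at the new cusps. Then
$$
E_{{\rm par};M_\ell,P}(s,z)=E_{{\rm par};M_0,P}(s,z)+\bE(s,z)W_\ell(s)c(s)+O(\eps\kappa^2).
$$
\item[iii)] Let $\gamma$ be a pinching geodesic, let $e_\gamma$ be the vector with entries $1$ at its two cusps and $0$ elsewhere, and let $c(s)=\Phi(s)e_\gamma$. Then, with $\nu=\frac12+\min_{n\ge0}|\sigma+2n-\frac12|$,
$$
E_{{\rm hyp};M_\ell,\gamma}(s,z)=\sum_{n=0}^{N-1}b_n(s)\,\ell_\gamma^{\,s_n}\,\bE(s_n,z)\bigl(e_\gamma+W_\ell(s_n)c(s_n)\bigr)+O(\eps\kappa^2\ell_\gamma^{\,\nu}).
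$$
\end{itemize}}

\noindent
\textbf{Explanation.} The main terms and $\kappa$ depend only on $M_0$ and the lengths $\ell_j$. At removable singularities they are defined by continuity. The condition $\eps\kappa\le\delta$ keeps the points $s_n$ away from the poles of (\ref{model}). Away from $1/2$ and the poles of $R_0$, the norm of $\tR_\ell$ is $O(1+\|W_\ell\|)$. For $\sigma\ge1/2$, all three parts take the form
\begin{equation}\label{short}
u_\ell(s,z)=u_0(s,z)+\bE(s,z)W_\ell(s)c(s)+O(\eps\kappa^2).
\end{equation}
The consequences for (\ref{gjm}) are as follows.

\medskip\noindent
\textbf{Corollary.} {\it Consider any of the three cases of {\rm(\ref{gjm})}.
\begin{itemize}
\item[a)] Suppose that $\sigma>1/2$, $s\ne3/2$, and $s(1-s)$ is not an eigenvalue of $M_0$. Then, locally uniformly in $s$ and $z$,
$$
u_\ell-u_0=O(\eps+|\ell|^{2\sigma-1}),\qquad\text{and}\qquad
u_\ell-u_0=\bE\,T_\ell\,c+O(\eps+|\ell|^{4\sigma-2})\quad\text{if }\sigma<2 .
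$$
At $s=3/2$ we have $u_\ell-u_0=O(\eps+|\ell|^2\log(1/|\ell|))$.
\item[b)] On a compact segment of the line $\sigma=1/2$ not containing $1/2$, the set where $\kappa>\Lambda$ has length $O(1/\Lambda)$. Hence {\rm(\ref{short})} holds there with error $O(\eps^{1/3})$ outside a set of length $O(\eps^{1/3})$. Moreover, for $\psi\in C_c^2(\mathbb R\setminus\{0\})$,
$$
\lim_{\ell\to0}\ \lim_{\sigma\downarrow1/2}\int\psi(t)\,u_\ell(\sigma+it,z)\,dt=\int\psi(t)\,u_0(\tfrac12+it,z)\,dt .
$$
\item[c)] If $\sigma\le1/2$ and $s$ lies outside a certain discrete subset of $\mathbb C$, then there is no sequence $\ell\to0$ along which $u_\ell(s,\cdot)$ converges locally uniformly to $u_0(s,\cdot)$.
\item[d)] Let $\sigma<1/2$ and $\sigma\notin\frac12+\mathbb Z$. Suppose that no $s_n$ is a pole of $R_0$, and that $\Phi(s_n)$ is invertible whenever $\re s_n<1/2$. In cases {\rm(i)} and {\rm(ii)}, $u_\ell$ converges. Its limit is obtained from the Main Theorem on replacing $W_\ell(s_n)$ by $-\Phi(s_n)^{-1}$ if $\re s_n<1/2$, and by $0$ otherwise. In case {\rm(iii)}, let $n$ be the integer with $|\re s_n-\frac12|<1$. Then
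\begin{align*}
\ell_\gamma^{-s_n}E_{{\rm hyp};M_\ell,\gamma}(s,z)&\longrightarrow b_n(s)\,\bE(s_n,z)e_\gamma&&\text{if }\re s_n>\tfrac12,\\
\ell_\gamma^{\,s_n-1}E_{{\rm hyp};M_\ell,\gamma}(s,z)&\longrightarrow b_n(s)\frac{B(s_n)}{B(1-s_n)}\,\bE(s_n,z)\Phi(s_n)^{-1}e_\gamma&&\text{if }\re s_n<\tfrac12 .
\end{align*}
\end{itemize}}

When $\eps=O(|\ell|^2)$, the rate in (a) is $|\ell|^{\min(2\sigma-1,2)}$, and this exponent is optimal (Remark \ref{sharp}). At $s=1/2$, under the hypotheses of Remark \ref{centre}, the limit in (iii) exists and is one half of the value suggested by (\ref{gjm}).

Two situations are not fully covered. We give no formula at the negative half-integers. Also, $\det\Phi$ can vanish identically if $M_\ell$ has at least two cusps. The Main Theorem remains valid in that case, but its condition $\eps\kappa\le\delta$ may fail on a whole left half-plane. Remark \ref{det} gives an example, which shows that invertibility cannot be dropped from (d).
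\end{nn}

\begin{nn}
\textbf{Outline of the paper.}
Section 2 fixes notation and collects known facts. In section 3 we show that (\ref{model}) approximates the continued resolvent of $M_\ell$. The constant Fourier mode is carried across each collar exactly, and the other modes are treated as a perturbation. Matching through a scattering matrix is a familiar idea for manifolds with long cylindrical necks \cite{Mu,Gr}, and exact solutions in the collar are also used in \cite{Sc}. In section 4 we express the three series through the resolvent and prove the Main Theorem and the Corollary.
\end{nn}

\section{Background material}

\begin{nn}
\textbf{Basic notation.}
Our surfaces have finite volume and no elliptic points. Each $M_\ell$ is connected, but $M_0$ need not be, and a series attached to one component is extended by zero to the others. The Laplacian $\Delta$ is non-negative, and $\lambda=s(1-s)$. Each cusp has coordinates $(x,y)\in\mathbb R/\mathbb Z\times[1,\infty)$ in which the metric is $y^{-2}(dx^2+dy^2)$. The \emph{constant term} of a function is its mean in $x$. We use interior elliptic estimates and the Sobolev embedding $H^2\subset C^0$ without further comment. Implied constants never depend on $\ell$, and $\eps$ is always assumed small.
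\end{nn}

\begin{nn}\label{resolvent}
\textbf{Parabolic Eisenstein series and the resolvent.}
The following facts are classical \cite{Fay,He,Iw}. The Eisenstein series $E_k(s,z)$ of the cusp $k$ is meromorphic in $s\in\mathbb C$ and regular on $\sigma=1/2$. In the cusp $j$ it equals $\delta_{jk}y^s+\varphi_{jk}(s)y^{1-s}$ plus an exponentially decaying function. The scattering matrix $\widehat\Phi=(\varphi_{jk})$ is symmetric, is unitary on $\sigma=1/2$, and satisfies $\widehat\Phi(s)\widehat\Phi(1-s)=I$. For real $s>1$ we have $\varphi_{jk}(s)>0$ when $j$ and $k$ lie on the same component.

The resolvent $R(s)=(\Delta-\lambda)^{-1}$ continues meromorphically from $\sigma>1$ to $\mathbb C$ as an operator $L^2_{\rm comp}\to H^2_{\rm loc}$. Its poles with $\sigma\ge1/2$, $s\ne1/2$, are simple and occur only where $\lambda$ is an eigenvalue. At $1/2$ it has at most a simple pole, unless $1/4$ is an eigenvalue. The Eisenstein series and the resolvent kernel satisfy
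\begin{equation}\label{feq}
E_k(s)=\sum_j\varphi_{jk}(s)E_j(1-s),\qquad
R(s;z,z')-R(1-s;z,z')=\frac{1}{2s-1}\sum_kE_k(s,z)E_k(1-s,z').
\end{equation}

Call a function \emph{outgoing} if, far out in each cusp, it is a multiple of $y^{1-s}$ plus a bounded function with zero constant term. On a compact surface this is no condition. If $s$ is not a pole, then $R(s)f$ is an outgoing solution of $(\Delta-\lambda)u=f$. Green's formula against $R(s)f'$, for arbitrary $f'$, shows that it is the only one. Green's formula against $E_k$ shows that its coefficient of $y^{1-s}$ in the cusp $k$ is $(2s-1)^{-1}\int E_kf\,d\mu$. Thus (\ref{model}) says that
\begin{equation}\label{model2}
\tR_\ell(s)f=R_0(s)f+\bE(s)W_\ell(s)c_f,
\end{equation}
where $c_f$ is the vector of coefficients of $y^{1-s}$ in $R_0(s)f$ at the new cusps.
\end{nn}

\begin{nn}
\textbf{Hyperbolic Eisenstein series.}
Let $\gamma$ be a primitive closed geodesic on $M=\Gamma\backslash\mathbb H$, let $\mathcal L$ be a lift, and let $\Gamma_\gamma$ be the stabilizer of $\mathcal L$. For a function $\phi$ on $[0,\infty)$ put
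$$
\cP[\phi](z)=\sum_{\eta\in\Gamma_\gamma\backslash\Gamma}\phi\bigl(d(\eta z,\mathcal L)\bigr),
\qquad\text{so that}\qquad E_{{\rm hyp};M,\gamma}(s,\cdot)=\cP[(\cosh\rho)^{-s}].
$$
The hyperbolic series converges and is bounded on $M$ for $\sigma>1$, and it continues meromorphically to $\mathbb C$ \cite{JKP}.

In Fermi coordinates $(\tau,\rho)\in\mathbb R/\ell_\gamma\mathbb Z\times\mathbb R$, the cylinder $\Gamma_\gamma\backslash\mathbb H$ has area element $\cosh\rho\,d\tau\,d\rho$. If the injectivity radius at $z$ is at least $r$, then the balls of radius $r$ about the points $\eta z$ are disjoint in this cylinder. Comparison of the sum with an integral gives
\begin{equation}\label{packing}
E_{{\rm hyp};M,\gamma}(2,z)\ll_r\ell_\gamma\,e^{-d(z,\gamma)} .
\end{equation}
\end{nn}

\begin{nn}
\textbf{Radial eigenfunctions.}
On functions of $\rho$ we have $\Delta=-\partial_\rho^2-\tanh\rho\,\partial_\rho$, and so $(\Delta-\lambda)(\cosh\rho)^{-s}=s^2(\cosh\rho)^{-s-2}$. It follows, term by term, that
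$$
q_s(\rho)=(\cosh\rho)^{-s}\,{}_2F_1\bigl(\tfrac s2,\tfrac s2;s+\tfrac12;\cosh^{-2}\rho\bigr)
$$
solves $\Delta q_s=\lambda q_s$ for $\rho>0$. This function is smooth on $[0,\infty)$ and holomorphic in $s$ away from the negative half-integers. Gauss's connection formula gives
\begin{equation}\label{AB}
q_s(0)=A(s):=\frac{\sqrt\pi\,\Gamma(s+\frac12)}{\Gamma((s+1)/2)^2},\qquad q_s'(0)=-B(s).
\end{equation}

There is a unique formal expansion $(\cosh\rho)^{-s}=\sum_{n\ge0}b_n(s)q_{s_n}(\rho)$ in powers of $\cosh^{-2}\rho$, and $b_0=1$. Applying $\Delta-\lambda$ gives $-4n(s+n-\frac12)b_n(s)=s^2b_{n-1}(s+2)$, so the $b_n$ are the coefficients defined in the introduction. Hence, locally uniformly away from the negative half-integers,
\begin{equation}\label{expansion}
(\cosh\rho)^{-s}-\sum_{n<N}b_n(s)q_{s_n}(\rho)=O\bigl(e^{-(\sigma+2N)\rho}\bigr),
\end{equation}
and the same bound holds for the derivative in $\rho$.
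\end{nn}

\begin{nn}\label{families}
\textbf{Degenerating families of Riemann surfaces.}
A short geodesic of length $l$ has an embedded collar $\mathbb R/\mathbb Z\times[1,\pi/l-1]$ with metric
$$
V_l(y)(dx^2+dy^2),\qquad V_l(y)=l^2/\sin^2(ly).
$$
The geodesic is the curve $y=\pi/2l$, and the distance $\rho$ to it satisfies $\cosh\rho=1/\sin(ly)$. We cut the collar along the geodesic and measure $y$ from the outer boundary in each half. For $y\le\pi/2l$,
\begin{equation}\label{V}
0\le V_l(y)-y^{-2}\le l^2,\qquad V_l(y)\le\pi^2/(4y^2).
\end{equation}
On a half-collar we put $h_s(y)=l^{-s}q_s(\rho)$. This is $y^s$ times a power series in $l^2y^2$ with constant coefficient $1$. Therefore
\begin{equation}\label{h}
h_s(y)=y^s+O(l^2)
\end{equation}
in $C^2$ on bounded intervals, locally uniformly in $s$ away from the negative half-integers.

Fix a pants decomposition containing $\gamma_1,\dots,\gamma_p$, with $p\ge1$. In a degenerating family the $\ell_j$ tend to zero, the twists about the $\gamma_j$ are arbitrary, and the other Fenchel--Nielsen coordinates converge. We identify $M_\ell\setminus\bigcup\gamma_j$ with the subset of $M_0$ obtained by truncating the two cusps of $\gamma_j$ at height $\pi/2\ell_j$. We do so by diffeomorphisms which preserve the coordinates $(x,y)$ in the half-collars and old cusps, and for which $\eps\to0$. Any such identification may be used below.

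Such identifications exist because a truncated pair of pants, with its coordinates, depends smoothly on the squares of its boundary lengths $l_1,l_2,l_3\ge0$. Indeed, it is the double of a hexagon, three alternate sides of which have unit normals $n_i$ in Minkowski space with $\langle n_{i+1},n_{i+2}\rangle=-\cosh(l_i/2)$. The Gram matrix is non-degenerate, also when some $l_i$ vanish, so the $n_i$ may be chosen analytic in $l_1^2,l_2^2,l_3^2$. The coordinate $y$ at the $i$th end is determined by
$$
l_i\cot(l_iy)=\frac{l_i}{\sinh(l_i/2)}\,|\det(n_{i+1},n_{i+2},z)|,
$$
and $x$ is normalized arc length on its level curves. Both are smooth in the squared lengths. In particular, one can arrange $\eps=O(|\ell|^2)$ when the other coordinates are fixed.
\end{nn}

\section{Asymptotics of the resolvent}

We write $\Delta_\ell$, $R_\ell$ and $\cP_\ell$ for the objects attached to $M_\ell$. Throughout, $s$ lies in a bounded set, and $Y\ge2$ is so large that $\pi^2|\lambda|\le4(Y-1)^2$ within distance $1$ of this set. By (\ref{V}), $|\lambda|V_l\le1$ on the part $y\ge Y-1$ of each half-collar. We fix a smooth function $\chi(y)$ equal to $0$ for $y\le Y-1$ and to $1$ for $y\ge Y$.

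\begin{nn}\label{zero}
\textbf{Lemma.} {\it Let $s\notin\frac12\mathbb Z$ and $v,w\in\mathbb C^{2p}$. The function equal to $v_kh_s+w_kh_{1-s}$ on the $k$th half-collar solves $\Delta_\ell u=\lambda u$ across all the $\gamma_j$ if and only if $v=T_\ell(s)w$. Moreover, $T_\ell(s)T_\ell(1-s)=I$, the matrix $T_\ell(s)$ is unitary for $\sigma=1/2$, and for each pinching geodesic $\gamma$,}
\begin{equation}\label{even}
T_\ell(s)^{-1}e_\gamma=-\ell_\gamma^{\,1-2s}\frac{B(s)}{B(1-s)}\,e_\gamma .
\end{equation}
\end{nn}

\begin{proof}
Consider one collar, with core length $l$ and halves labelled $\pm$. By (\ref{AB}), the function and its normal derivative are continuous exactly when
\begin{align*}
l^{-s}A(s)(v_+-v_-)+l^{s-1}A(1-s)(w_+-w_-)&=0,\\
l^{-s}B(s)(v_++v_-)+l^{s-1}B(1-s)(w_++w_-)&=0 .
\end{align*}
Thus $v=Tw$, where $T$ has eigenvectors $(1,1)^\top$ and $(1,-1)^\top$ with respective eigenvalues
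$$
-l^{2s-1}B(1-s)/B(s)\qquad\text{and}\qquad-l^{2s-1}A(1-s)/A(s).
$$
The duplication and reflection formulas give
$$
\frac{\Gamma(s/2)^2}{\Gamma((1-s)/2)^2}=\frac{2^{1-2s}}{\pi}\Gamma(s)^2(1+\cos\pi s),\qquad
\frac{\Gamma((s+1)/2)^2}{\Gamma(1-s/2)^2}=\frac{2^{1-2s}}{\pi}\Gamma(s)^2(1-\cos\pi s),
$$
so $T$ is the matrix (\ref{T}). The other assertions are read off from the eigenvalues.
\end{proof}

\begin{nn}\label{nonzero}
\textbf{Lemma.} {\it Consider the two cusps produced by a geodesic of length $l$. Let $u\in H^2_{\rm loc}$ be defined on their parts $y\ge Y-1$, be bounded, have zero constant term, and satisfy $\Delta_0u=\lambda u$ for $y>Y$. Then there is a function $r$, of class $H^2$ on the part $y\ge Y-1$ of each half-collar, such that $u+r$ solves $(\Delta_\ell-\lambda)(u+r)=0$ for $y>Y$, including across the geodesic, and}
$$
\|r\|_{H^2(Y-1\le y\le Y)}\ll l^2\,\|u\|_{L^2(Y\le y\le Y+1)} .
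$$
\end{nn}

\begin{proof}
We use flat norms and normalize the norm on the right to be $1$. For $y>Y$, the function $m(y)=\int|u|^2dx$ satisfies
$$
m''\ge2\int|u_x|^2dx-2|\lambda|y^{-2}m\ge(8\pi^2-2)m\ge4m .
$$
Since $m$ is bounded, $m(y)\le m(y_1)e^{-2(y-y_1)}$ for $y\ge y_1>Y$. Hence $\|u\|_{L^2(y\ge Y)}\ll1$, and $\|u\|_{H^1(a\le y\le a+1)}\ll e^{-a}$ for $a\ge Y+2$.

Let $\theta(y)$ be a translate of a fixed cut-off, equal to $1$ for $y\le\pi/2l-2$ and to $0$ for $y\ge\pi/2l-1$. Then $\theta u$ is a function on the cylinder $C$ formed by the parts $y\ge Y-1$ of the two half-collars. On $C$ put
$$
D=V_l\cdot(\Delta_\ell-\lambda)=-\partial_x^2-\partial_y^2-\lambda V_l .
$$
Let $g=D(\theta u)$ for $y>Y$, and $g=0$ for $y\le Y$. For $y>Y$ we have $g=\lambda(y^{-2}-V_l)\theta u-[\partial_y^2,\theta]u$. So (\ref{V}) gives $\|g\|_{L^2(C)}\ll l^2+e^{-\pi/2l}\ll l^2$.

On functions with zero constant term, the flat Dirichlet Laplacian of $C$ is at least $4\pi^2$. Expansion in its eigenfunctions shows that its inverse maps $L^2$ to $H^2$ with norm bounded independently of $l$. Since $|\lambda V_l|\le1$, a Neumann series gives the same bound for $D^{-1}$. Take $r=(\theta-1)u-D^{-1}g$.
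\end{proof}

\begin{nn}\label{prop}
\textbf{Proposition.} {\it Let $K\subset\mathbb C\setminus\Sigma$ be compact, and let $\kappa_0=1+\|\tR_\ell(s)\|$, the norm being taken on $L^2(X_{Y+1})$. There is $\delta>0$ such that, if $s\in K$ and $\eps\kappa_0\le\delta$, then for all $f\in L^2(X_Y)$,
$$
\|\tR_\ell(s)f\|_{H^2(X_Y)}\ll\kappa_0\|f\|,\qquad
\|R_\ell(s)f-\tR_\ell(s)f\|_{H^2(X_Y)}\ll\eps\kappa_0^2\|f\| .
$$
In particular, if $f_0=O(1)$ and $f_\ell=f_0+O(\eps)$ in $L^2(X_Y)$, then $R_\ell(s)f_\ell=\tR_\ell(s)f_0+O(\eps\kappa_0^2)$ uniformly on $X_Y$.}
\end{nn}

\begin{proof}
The function $u=\tR_\ell(s)f$ solves $(\Delta_0-\lambda)u=f$, which gives the first bound.

For the second, suppose first that $K$ contains no point of $\frac12+\mathbb Z$ other than $\frac12$, and use the formula $W_\ell=(I-T_\ell\Phi)^{-1}T_\ell$ whatever the value of $\sigma$. This defines a meromorphic matrix, because $\det(I-T_\ell\Phi)$ is close to $1$ at $s=2$. We may assume that $s\notin\frac12\mathbb Z$ and that $s$ is not a pole of $R_0$, $R_\ell$, $\bE$ or $W_\ell$. Indeed, our constants will be uniform, so the omitted points follow by continuity after slightly enlarging $K$ and halving $\delta$.

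By (\ref{model2}), $u$ is outgoing in the old cusps. In the new cusps its constant terms for $y\ge Y$ are $v_ky^s+w_ky^{1-s}$, where
$$
v=W_\ell c_f,\qquad w=c_f+\Phi W_\ell c_f .
$$
Since $(I-T_\ell\Phi)W_\ell=T_\ell$, we have $v=T_\ell w$. On the $k$th half-collar put
$$
r^0=v_k(h_s-y^s)+w_k(h_{1-s}-y^{1-s}).
$$
The value $\alpha$ and the derivative $\alpha'$ of the constant term at $y=Y$ are $O(\kappa_0\|f\|)$. In terms of these,
$$
v_k=\frac{\alpha'Y^{1-s}-(1-s)\alpha Y^{-s}}{2s-1},
$$
and $w_k$ is given by the same expression with $1-s$ in place of $s$. By (\ref{h}), $r^0=O(|\ell|^2\kappa_0\|f\|)$ in $C^2[Y-1,Y]$ when $|s-\frac12|\ge\frac14$. For fixed $\alpha,\alpha'$, the function $r^0$ is invariant under $s\mapsto1-s$ and has at most a simple pole at $\frac12$, so it is holomorphic there. The maximum principle therefore gives the same bound for $|s-\frac12|<\frac14$.

Let $r$ be the function obtained by applying Lemma \ref{nonzero}, in each collar, to $u$ minus its constant term. Define
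$$
Jf=u+\chi\,(r^0+r)
$$
on $M_\ell\setminus\bigcup\gamma_j$, the correction being made only in the half-collars. By Lemmas \ref{zero} and \ref{nonzero}, $Jf$ extends to an outgoing function in $H^2_{\rm loc}(M_\ell)$ which is annihilated by $\Delta_\ell-\lambda$ outside $X_Y$. On $X_Y$,
$$
(\Delta_\ell-\lambda)Jf=f+Sf,\qquad Sf=(\Delta_\ell-\Delta_0)u+(\Delta_\ell-\lambda)\bigl(\chi(r^0+r)\bigr).
$$
The coefficients of $\Delta_\ell-\Delta_0$ are $O(\eps)$ on $X_Y$. Hence
$$
\|Sf\|_{L^2(X_Y)}+\|Jf-u\|_{H^2(X_Y)}\ll\eps\kappa_0\|f\| .
$$
For small $\delta$, we have $\|S\|\le1/2$. Uniqueness of outgoing solutions gives $R_\ell(s)f=J(I+S)^{-1}f$. Since $J:L^2(X_Y)\to H^2(X_Y)$ has norm $O(\kappa_0)$, the second bound follows. This proves the proposition for $\sigma<2$.

Now let $\sigma\ge2$. At distance at least $\frac14$ from $\frac12+\mathbb Z$ we have $(I-T_\ell\Phi)^{-1}T_\ell=O(|\ell|^3)$, so the argument above gives $R_\ell(s)f=R_0(s)f+O(\eps\|f\|)$ in $H^2(X_Y)$. Both resolvents are holomorphic for $\sigma>1$, and the maximum principle extends the estimate to the omitted discs.
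\end{proof}

For part (i) we also need a quantitative form of the convergence of counting functions in \cite{GJM}.

\begin{nn}\label{count}
\textbf{Lemma.} {\it Let $\gamma$ converge to a closed geodesic of $M_0$, and let $\phi\in C^1[0,\infty)$ satisfy $|\phi|+|\phi'|\le e^{-6\rho}$. Then $\cP_\ell[\phi]=\cP_0[\phi]+O(\eps)$ uniformly on $X_Y$.}
\end{nn}

\begin{proof}
The terms of either series correspond to homotopy classes of paths from $z$ to $\gamma$, the end point being free to slide along $\gamma$. The argument $\rho$ of $\phi$ is the least length in the class. Closed geodesics in negative curvature are non-degenerate. By the implicit function theorem, the geodesics representing $\gamma$ for $g_\ell$ and $g_0$ are therefore $O(\eps)$-close as parametrized curves.

Put $\rho_*=\frac14\log(1/\eps)$. By (\ref{V}), on either surface a path of length $\rho\le\rho_*+1$ starting in $X_Y$ stays at height at most $Ye^\rho=O(|\ell|^{-1/2})$. There the ratio of the two metrics is $1+O(\eps e^{2\rho})$. Comparing minimizing paths in both directions, we see that a class of length $\rho\le\rho_*$ on one surface determines a class of length $\rho+O(\eps e^{3\rho})$ on the other. Distinct classes remain distinct, because the components of $M_\ell\setminus\bigcup\gamma_j$ are $\pi_1$-injective in both surfaces.

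Terms paired in this way differ by $O(\eps e^{-3\rho})$. Every unpaired term has $\rho>\rho_*$, and so is at most $\eps e^{-2\rho}$ in absolute value. Finally, $\sum e^{-2\rho}\ll1$ on both surfaces by (\ref{packing}).
\end{proof}

\section{Asymptotics of Eisenstein series}

\begin{nn}
\textbf{Proof of the main theorem.}
If $s\notin\Sigma$, then no $s_n$ lies in $\Sigma$. So Proposition \ref{prop} applies at each $s_n$ with $n<N$.

\medskip
{\it Proof of part (i):} Let $\beta(\rho)$ be smooth, equal to $0$ for $\rho\le\frac12$ and to $1$ for $\rho\ge1$. Put
$$
f_{\ell,s}=\cP_\ell[(\Delta-\lambda)(\beta q_s)],\qquad
\phi_s=(\cosh\rho)^{-s}-\beta\sum_{n<N}b_n(s)q_{s_n}.
$$
The function $f_{\ell,s}$ is supported within distance $1$ of $\gamma$, hence in $X_Y$ if $Y$ is large. For $\sigma>1$, the series $\cP_\ell[\beta q_s]$ is bounded, so it equals $R_\ell(s)f_{\ell,s}$. Consequently
\begin{equation}\label{rep1}
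E_{{\rm hyp};M_\ell,\gamma}(s,\cdot)=\cP_\ell[\phi_s]+\sum_{n<N}b_n(s)R_\ell(s_n)f_{\ell,s_n}.
\end{equation}
By (\ref{expansion}), this identity continues to $\sigma+2N>1$. It also holds for $\ell=0$. Lemma \ref{count} gives $\cP_\ell[\phi_s]=\cP_0[\phi_s]+O(\eps)$ and $f_{\ell,s_n}=f_{0,s_n}+O(\eps)$. Part (i) now follows from Proposition \ref{prop} and (\ref{model}), provided that
$$
\int_{M_0}E_k(s,\cdot)f_{0,s}\,d\mu=2B(s)\int_\gamma E_k(s,\cdot).
$$
To prove this, lift $E_k$ to $\Gamma_\gamma\backslash\mathbb H$ and put $F(\rho)=\int(E_k(\tau,\rho)+E_k(\tau,-\rho))\,d\tau$. Then $\Delta F=\lambda F$, $F'(0)=0$ and $F(0)=2\int_\gamma E_k$. Unfolding and integrating by parts, we find that the left side equals
$$
\int_0^\infty F\,(\Delta-\lambda)(\beta q_s)\cosh\rho\,d\rho=\cosh\rho\,(q_sF'-q_s'F)\big|_{\rho=1}.
$$
This Wronskian is independent of $\rho$, and at $\rho=0$ it is $B(s)F(0)$ by (\ref{AB}).

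\medskip
{\it Proof of part (ii):} Let $\chi$ be supported in the cusp $P$, and put $f=-[\Delta,\chi]y^s$, which does not depend on $\ell$. For $\sigma>1$, and hence for all $s$,
\begin{equation}\label{rep2}
E_{{\rm par};M_\ell,P}(s,\cdot)=\chi y^s+R_\ell(s)f .
\end{equation}
The same holds for $\ell=0$, and shows that $c_f=c(s)$. Now apply Proposition \ref{prop} and (\ref{model2}).

\medskip
{\it Proof of part (iii):} Write $l=\ell_\gamma$ and $Q_\ell(s)=\cP_\ell[q_s]$. For $\sigma>1$ this function is bounded, and (\ref{AB}) gives
$$
(\Delta_\ell-\lambda)Q_\ell(s)=2B(s)\delta_\gamma,
$$
where $\delta_\gamma$ is arc length on $\gamma$. Thus $Q_\ell$ is a multiple of the period of the resolvent kernel along $\gamma$, a relation found in \cite{Fay} and used in \cite{Fa2}.

Let $\chi$ be supported in the two halves of the collar of $\gamma$. Let $a$ stand for either $s$ or $1-s$, and put $f^a_\ell=-[\Delta_\ell,\chi]h_a$. Then $(\Delta_\ell-\lambda)(\chi h_a)=2B(a)l^{-a}\delta_\gamma-f^a_\ell$. By uniqueness of $L^2$ solutions for $\sigma>1$, and then by continuation,
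\begin{equation}\label{rep3}
Q_\ell(s)=\frac{B(s)}{B(a)}\,l^{a}\bigl(\chi h_a+R_\ell(s)f^a_\ell\bigr).
\end{equation}
We use $a=s$ if $\sigma\ge1/2$, and $a=1-s$ otherwise. Then $\re a\ge1/2$ and $B(s)/B(a)$ is bounded. By (\ref{h}), $f^a_\ell=f^a_0+O(l^2)$ with $f_0^a=-[\Delta_0,\chi]y^a$.

On $M_0$, uniqueness of outgoing solutions gives
$$
\chi y^s+R_0(s)f_0^s=\bE(s)e_\gamma,\qquad \chi y^{1-s}+R_0(s)f_0^{1-s}=0 .
$$
The vectors $c_f$ for $f_0^s$ and $f_0^{1-s}$ are therefore $\Phi e_\gamma$ and $-e_\gamma$. By Proposition \ref{prop}, the bracket in (\ref{rep3}) equals, up to $O(\eps\kappa^2)$,
$$
\bE\,(e_\gamma+W_\ell\Phi e_\gamma)\quad\text{if }\sigma\ge\tfrac12,\qquad\qquad-\bE\,W_\ell e_\gamma\quad\text{if }\sigma<\tfrac12 .
$$
For $\sigma<1/2$, (\ref{even}) gives
\begin{equation}\label{left}
e_\gamma+W_\ell\Phi e_\gamma=(I-T_\ell\Phi)^{-1}e_\gamma=W_\ell T_\ell^{-1}e_\gamma=-l^{1-2s}\frac{B(s)}{B(1-s)}W_\ell e_\gamma .
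\end{equation}
So in both cases
\begin{equation}\label{Q}
Q_\ell(s)=l^s\,\bE(s)\bigl(e_\gamma+W_\ell(s)c(s)\bigr)+O\bigl(\eps\kappa^2\,l^{1/2+|\sigma-1/2|}\bigr),
\end{equation}
and the same holds with $s_n$ in place of $s$.

On $X_Y$ we have $e^{-d(z,\gamma)}\ll l$. By (\ref{packing}), $E_{{\rm hyp};M_\ell,\gamma}(b,z)\le E_{{\rm hyp};M_\ell,\gamma}(2,z)^{b/2}\ll l^b$ for $b\ge2$. Hence (\ref{expansion}) and continuation in $s$ give
\begin{equation}\label{rep4}
E_{{\rm hyp};M_\ell,\gamma}(s,\cdot)=\sum_{n<N}b_n(s)Q_\ell(s_n)+O(l^{\sigma+2N}).
\end{equation}
Since $\nu\le\sigma+2N-2$, the last term is $O(\eps l^\nu)$. Inserting (\ref{Q}) completes the proof. \hfill$\Box$
\end{nn}

\begin{nn}
\textbf{Proof of the corollary.}
Formula (\ref{rep2}) holds for every cusp of $M_0$. Thus $\bE$ and $\Phi$ are regular wherever $R_0$ is.

\medskip
{\it Proof of part (a):} For $\sigma<2$ we have $T_\ell=O(|\ell|^{2\sigma-1})$ and $W_\ell=T_\ell+O(|\ell|^{4\sigma-2})$. So $\kappa$ is bounded, and both estimates follow from (\ref{short}). For $s=3/2$, average the second estimate over the circle $|s-\frac32|=\frac14$, inside which $u_\ell-u_0$ is holomorphic. The average of $\bE T_\ell c$ is its constant Laurent coefficient at $3/2$. Since (\ref{T}) has a simple pole there, this coefficient is $O(\sum_j\ell_j^2\log(1/\ell_j))$.

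\medskip
{\it Proof of part (b):} Choose a thin open rectangle $\Omega$ in $\sigma>1/2$, with $\Phi$ holomorphic on its closure, whose left side lies on the critical line and contains the given segment in its interior. On the line, $\|\Phi\|\le1$ and $T_\ell$ is unitary. Hence, for small $\ell$,
$$
\|T_\ell\Phi\|\le|\ell|^{2\sigma-1}\bigl(1+O(\sigma-\tfrac12)\bigr)<1\qquad\text{on }\Omega .
$$
For a unit vector $\xi$, the function $G=\langle(I-T_\ell\Phi)^{-1}\xi,\xi\rangle$ thus has positive real part on $\Omega$, and it is $O(1)$ at the centre.

We use Kolmogorov's weak-type argument. The bounded positive harmonic function $\re(2G/(G+\Lambda))$ is at least $1$ where $|G|\ge\Lambda$, and is $O(1/\Lambda)$ at the centre. So the boundary set where $|G|\ge\Lambda$ has harmonic measure $O(1/\Lambda)$. On the segment, harmonic measure is comparable to length. By polarization, the set where $\|W_\ell\|>\Lambda$ has length $O(1/\Lambda)$. The same is true for the norm of $R_0$, whose poles on the segment are simple. This proves the bound for $\kappa$, and we may take $\Lambda=\eps^{-1/3}$ in (\ref{short}).

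For the last assertion, note that $\|R_\ell(s)\|\le1/(|t|(2\sigma-1))$ on $L^2(M_\ell)$ when $\sigma>1/2$. By (\ref{rep1}), (\ref{rep2}), (\ref{rep3}) and (\ref{rep4}), it follows that $u_\ell(s,z)\ll(\sigma-\frac12)^{-1}$ for $\frac12<\sigma\le2$ and $t\in\operatorname{supp}\psi$. Put $I_\ell(\sigma)=\int\psi(t)u_\ell(\sigma+it,z)\,dt$. Then $I_\ell'=i\int\psi'u_\ell\,dt$ and $I_\ell''=-\int\psi''u_\ell\,dt$. Taylor's formula gives
$$
\lim_{\sigma\downarrow1/2}I_\ell(\sigma)=I_\ell(2)-\tfrac32I_\ell'(2)+\int_{1/2}^2(\sigma-\tfrac12)I_\ell''(\sigma)\,d\sigma .
$$
The integrand is bounded uniformly in $\ell$. By part (a) and dominated convergence, the right side tends to the corresponding expression for $u_0$.

\medskip
{\it Proof of part (c):} Every component of $M_0$ has a new cusp, so $c(s)$ has a positive entry for real $s>1$. We exclude the zeros of $c$, the set $\frac12\mathbb Z$, and those $s$ for which some $s_n$ is a pole of $R_0$. These points form a discrete set.

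Suppose that $u_\ell(s,\cdot)\to u_0(s,\cdot)$ along a sequence. Subtract $\cP_\ell[\phi_s]$ in case (i), and $\ell_\gamma^{-s}$ times the remainder in (\ref{rep4}) in case (iii). These converge to $\cP_0[\phi_s]$ and $0$ respectively. In each half-collar, the constant term of what is left is, for $y\ge Y$, a combination of the functions $h_{s_n}$ and $h_{1-s_n}$ with $n<N$. On $[Y,Y+1]$ these tend to the linearly independent functions $y^{s_n}$ and $y^{1-s_n}$. So the coefficients are finite at $s$ and converge to the corresponding coefficients on $M_0$.

Let $v_\ell$ and $w_\ell$ be the vectors of coefficients of $h_s$ and $h_{1-s}$. Then $w_\ell\to c(s)$ and $v_\ell\to v_0$, where $v_0=e_\gamma$ in case (iii) and $v_0=0$ otherwise. Lemma \ref{zero}, applied to the term involving $R_\ell(s)$ in (\ref{rep1}), (\ref{rep2}) or (\ref{rep3}) with $a=s$, gives $v_\ell-v_0=T_\ell(s)w_\ell$. But $T_\ell(s)^{-1}=T_\ell(1-s)$ stays bounded when $\sigma\le1/2$. Hence $w_\ell\to0$, which contradicts $c(s)\ne0$.

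\medskip
{\it Proof of part (d):} If $\re s_n>1/2$, then $W_\ell(s_n)\to0$. If $\re s_n<1/2$, then
$$
W_\ell(s_n)=\bigl(T_\ell(1-s_n)-\Phi(s_n)\bigr)^{-1}\longrightarrow-\Phi(s_n)^{-1}.
$$
Thus $\kappa$ is bounded, and cases (i) and (ii) follow. In case (iii), (\ref{left}) shows that the $n$th term of the sum is $O(\ell_\gamma^{1/2+|\re s_n-1/2|})$. Only the stated $n$ attains the exponent $\nu$. The first limit is then immediate, and the second follows from (\ref{left}). \hfill$\Box$
\end{nn}

\begin{nn}\label{sharp}
\textbf{Remark.} The exponent in part (a) cannot be improved. Let $p=1$ and $\eps=O(\ell^2)$, and let $s$ be as in (a). If $\sigma<3/2$ and $c(s)\ne0$, then $\bE T_\ell c$ has exact order $\ell^{2\sigma-1}$, since $T_\ell$ is invertible and the $E_k$ are linearly independent. So $u_\ell-u_0$ has this order as well.

If $\sigma\ge3/2$ and $s\notin\frac12+\mathbb Z$, consider case (iii). By (\ref{Q}) and (\ref{rep4}), the constant term of $u_\ell$ in a half-collar is
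$$
vh_s+wh_{1-s}+b_1(s)\ell^2(v'h_{s+2}+w'h_{-1-s})+O(\ell^4),
$$
with $v,v'\to1$ and $w,w'$ bounded. By (\ref{expansion}), $h_s+b_1(s)\ell^2h_{s+2}=(\sin(\ell y)/\ell)^s+O(\ell^4)$. So the constant term is $-\frac s6\ell^2y^{s+2}+o(\ell^2)$ modulo the span of $y^s$, $y^{1-s}$, $y^{3-s}$ and $y^{-1-s}$. This span contains the constant term of $u_0$. Hence $\sup_{X_Y}|u_\ell-u_0|\gg\ell^2$.

One also cannot replace compact sets of $s$ by half-planes. At a fixed point high in the half-collar, $u_\ell^{1/s}\to\sin(\ell y)/\ell$ and $u_0^{1/s}\to y$ as $s\to+\infty$, so $u_\ell-u_0$ is unbounded in $s$.
\end{nn}

\begin{nn}\label{centre}
\textbf{Remark.} Suppose that $M_\ell$ is compact, $p=1$, and $1/4$ is not an eigenvalue of $M_0$. Put $L=\log(1/\ell)$ and assume $\eps L^2\to0$. We claim that in case (iii),
$$
u_\ell(s,z)=\frac{u_0(\frac12,z)}{1+\ell^{2s-1}}+O\Bigl(\frac1L+\eps L^2\Bigr)\qquad\text{for }|2s-1|\le\frac1L .
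$$
In particular, $u_\ell(\frac12,z)\to\frac12u_0(\frac12,z)$.

To see this, put $\zeta=(2s-1)L$ and $\Phi_0=\Phi(\frac12)$. Here $\Phi$ is the full scattering matrix, so $\Phi_0^2=I$ and $\bE(\frac12)\Phi_0=\bE(\frac12)$. Also $T_\ell(\frac12)=-I$. For $0<|\zeta|\le1$ we obtain
$$
I-T_\ell\Phi=I+e^{-\zeta}\Phi_0+O(|\zeta|/L),\qquad(I+e^{-\zeta}\Phi_0)^{-1}=O(1/|\zeta|),
$$
and therefore
$$
\bE(s)(I-T_\ell\Phi)^{-1}=(1+e^{-\zeta})^{-1}\bE(\tfrac12)+O(1/L).
$$
Thus $\tR_\ell(s)=O(1/|2s-1|)$ on this punctured disc. By (\ref{feq}), the kernel of $(2s-1)(\tR_\ell(s)-\tR_\ell(1-s))$ is
$$
\bE\,\bigl[\Phi^{-1}+(I-T_\ell\Phi)^{-1}(T_\ell-\Phi^{-1})\bigr]\,\bE^\top=0 .
$$
So $\tR_\ell$ is even about $\frac12$, and the singularity there is removable. The maximum principle gives $\kappa=O(L)$ on the disc, and the claim follows from the Main Theorem.
\end{nn}

\begin{nn}\label{det}
\textbf{Remark.} Suppose that each component of $M_0$ has at most one old cusp or exactly one new cusp. Then $\det\Phi\not\equiv0$, so the conditions on $R_0$ and $\Phi$ in part (d) exclude only a discrete set. Indeed, the diagonal entries of $\widehat\Phi$ do not vanish identically, and on each component Jacobi's formula expresses $\det\Phi(s)$ as $\det\widehat\Phi(s)$ times the minor of $\widehat\Phi(1-s)$ at the old cusps.

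Some such hypothesis is needed. Take $M_0=\Gamma_1(5)\backslash\mathbb H$, with the two cusps above the cusp $\infty$ of $\Gamma_0(5)$ as new cusps, and $\eps=O(\ell^2)$. The difference of their Eisenstein series is the series for $\Gamma_0(5)$ at $\infty$ twisted by the Legendre symbol. Its coefficient of $y^{1-s}$ at $\infty$ vanishes, because $\sum_{d\in(\mathbb Z/c)^\times}(\frac d5)=0$ whenever $5\mid c$. So all four entries of $\Phi$ are equal.

Let $|\sigma|<1/2$, with $s$ outside a discrete set. Then $W_\ell$ is bounded on $(1,1)^\top$, and on $(1,-1)^\top$ it agrees with $T_\ell$, which has order $\ell^{2\sigma-1}$. Since $\widehat\Phi$ is invertible, $(1,-1)c\not\equiv0$ for some old cusp $P$. Moreover, $\eps\kappa^2=O(\ell^{4\sigma})=o(\ell^{2\sigma-1})$. By part (ii), $E_{{\rm par};M_\ell,P}(s,\cdot)$ diverges with exact order $\ell^{2\sigma-1}$.
\end{nn}

\begin{nn}\label{falliero}
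\textbf{Remark.} It is stated in section 4 of \cite{Fa2} that the limit formula (ii) persists for $\sigma<1/2$. The argument there applies the scalar equation $\varphi(s)\varphi(1-s)=1$ to the limit surface, which has more than one cusp. Parts (c) and (d) show that, when $M_\ell$ has one cusp, a limit does exist for generic $s$, but that it is $E_{{\rm par};M_0,P}-\bE\,\Phi^{-1}c$.
\end{nn}

\begin{thebibliography}{99}

\bibitem{Fa1} Falliero, T.: D\'eg\'en\'erescence de s\'eries d'Eisenstein hyperboliques. \emph{Math. Ann.} \textbf{339} (2007) 341--375.

\bibitem{Fa2} Falliero, T.: Selberg zeta function and hyperbolic Eisenstein series. arXiv:1706.10045 (2017).

\bibitem{Fay} Fay, J.: Fourier coefficients of the resolvent for a Fuchsian group. \emph{J. Reine Angew. Math.} \textbf{293/294} (1977) 143--203.

\bibitem{GJM} Garbin, D., Jorgenson, J., and Munn, M.: On the appearance of Eisenstein series through degeneration. \emph{Comment. Math. Helv.} \textbf{83} (2008) 701--721.

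\bibitem{Gr} Grieser, D.: Spectra of graph neighborhoods and scattering. \emph{Proc. London Math. Soc.} \textbf{97} (2008) 718--752.

\bibitem{He} Hejhal, D.: The Selberg trace formula for ${\rm PSL}(2,\mathbb R)$, Vol. 2. Lecture Notes in Mathematics \textbf{1001}. Springer-Verlag, Berlin (1983).

\bibitem{Iw} Iwaniec, H.: Spectral methods of automorphic forms, second edition. Graduate Studies in Mathematics \textbf{53}. American Mathematical Society, Providence (2002).

\bibitem{Ji} Ji, L.: Spectral degeneration of hyperbolic Riemann surfaces. \emph{J. Differential Geom.} \textbf{38} (1993) 263--313.

\bibitem{JKP} Jorgenson, J., Kramer, J., and v. Pippich, A.-M.: On the spectral expansion of hyperbolic Eisenstein series. \emph{Math. Ann.} \textbf{346} (2010) 931--947.

\bibitem{KM} Kudla, S. and Millson, J.: Harmonic differentials and closed geodesics on a Riemann surface. \emph{Invent. Math.} \textbf{54} (1979) 193--211.

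\bibitem{Mu} M\"uller, W.: Eta invariants and manifolds with boundary. \emph{J. Differential Geom.} \textbf{40} (1994) 311--377.

\bibitem{Ob} Obitsu, K.: Asymptotics of degenerating Eisenstein series. \emph{RIMS K\^oky\^uroku Bessatsu} \textbf{B17} (2010) 115--126.

\bibitem{Sc} Schulze, M.: On the resolvent of the Laplacian on functions for degenerating surfaces of finite geometry. \emph{J. Funct. Anal.} \textbf{236} (2006) 120--160.

\bibitem{Wo} Wolpert, S.: Spectral limits for hyperbolic surfaces, I. \emph{Invent. Math.} \textbf{108} (1992) 67--89.

\end{thebibliography}
\end{document}
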